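\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{How many patterns does a neural net learn in a noisy environment?\\ Sharp thresholds in load and learning rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A recurrent net of $N$ neurons is trained on noisy copies of random patterns, with the local rule for which van Leeuwen and Wemmenhove calculated the mean final weights. It is determined, with proof and with sharp constants, when this net stores the patterns without error. At fixed training noise the capacity is of order $N/(\ln N)^{1/3}$, and its dependence on noise, activity, dilution and threshold is explicit. The actual weights never stop fluctuating. For them the exact phase boundary is obtained in the plane of load and learning rate; it ends at a critical learning rate of order $1/(N\ln N)$. Inside the storage phase, a cue with a finite fraction of random errors is corrected completely in two time steps.
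\end{abstract}

\section{Introduction and summary}

A nervous system has to form its memories from unreliable signals, and its synapses go on changing after a memory has been formed. We ask how many patterns a recurrent net can hold, without a single error, under these two conditions.

Our model is that of van Leeuwen and Wemmenhove \cite{LW}. There are $N$ neurons with states $x_i\in\{0,1\}$. Neuron $i$ receives input from a set $V_i$ of $K=\lfloor(1-d)(N-1)\rfloor$ other neurons, where $d\in[0,1)$ is the dilution. The sets $V_i$ are arbitrary but non-random, and $w_{ij}=0$ for $j\notin V_i$. The bits $\xi_i^\mu$ of the $p$ patterns are independent, and equal to $1$ with probability $a\in(0,1)$.

In each learning step a pattern is drawn uniformly at random, and each of its bits is flipped independently with probability $b\in(0,\frac12)$. The resulting state $x$ changes the weights according to the rule \cite{HL}
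\begin{equation}
w_{ij}\to w_{ij}+\eta\Big[\kappa(2x_i-1)+\theta-\sum_l w_{il}x_l\Big]x_j \qquad (j\in V_i). \label{rule}
\end{equation}
Here $\eta$ is the learning rate, $\kappa>0$ the margin and $\theta$ the threshold. We call pattern $\mu$ stored if all its stability coefficients
\begin{equation}
\gamma_i^\mu=S_i^\mu\Big(\sum_j w_{ij}\xi_j^\mu-\theta\Big),\qquad S_i^\mu:=2\xi_i^\mu-1,
\end{equation}
are positive. It is then a fixed point of the parallel dynamics $x_i\to\Theta(\sum_jw_{ij}x_j-\theta)$.

Without noise the rule leads to the pseudo-inverse solution, which stores a number of patterns proportional to $N$ \cite{PGD,DO,KS}. With noise, the main result of \cite{LW} is a formula for the mean $\bar w$ of the final weights. The average of $\gamma_i^\mu$ was estimated there by an approximation, retrieval was simulated, and the dependence on activity and load was left open. Storage, however, is decided by the \emph{smallest} of the $Np$ coefficients, and by the \emph{actual} weights. We calculate this smallest coefficient for $N\to\infty$, with $a,d,\kappa,\theta$ fixed.

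We use the abbreviations
\begin{gather}
\ell=\ln N,\qquad \alpha=p/K,\qquad u=\eta K,\qquad \sigma^2=b(1-b),\qquad \bar a=b+(1-2b)a,\nonumber\\
s=(1-2b)\sqrt{a(1-a)},\qquad r=\frac{\sigma^2}{s^2},\qquad \Delta=\frac{b(1-2a)}{\bar a}\Big(1-\frac\theta\kappa\Big),
\end{gather}
and $A$ denotes an arbitrarily large constant. In section \ref{sec:stat} we construct the stationary state of the learning process. Sections \ref{sec:mean} and \ref{sec:stab} deal with the coefficients $\bar\gamma_i^\mu$ of the mean weights, and lead to the following.

\medskip\noindent\textbf{Result I.} \emph{Let $\ell^{-A}\le\alpha\le A$ and $\ell^{-A}\le b\le\frac12-\frac1A$. Let $\rho\in(0,1)$ solve $\rho=\alpha(1-\rho)(r+\rho)$, and put}
\begin{equation}
m=1-\rho-|\Delta+(2a-1)\rho|,\qquad v=4a(1-a)\frac{\alpha\rho^2(1-\rho)^2}{1-\alpha(1-\rho)^2}. \label{mv}
\end{equation}
\emph{Then, in probability,}
\begin{equation}
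\frac{m-\kappa^{-1}\min_{i,\mu}\bar\gamma_i^\mu}{\sqrt{4v\ln N}}\to1. \label{resI}
\end{equation}
\emph{For the minimum over $i$ in one given pattern, $4v\ln N$ is replaced by $2v\ln N$.}

\medskip
If $\alpha$ and $|\Delta|$ stay below $1-1/A$, it follows that the storage of all patterns has a sharp threshold $p_c$, given by
\begin{equation}
\frac{p_c}{K-p_c}=\left[\frac{(1-|\Delta|)^2\,a(1-a)\,(1-2b)^4}{16\,b^2(1-b)^2\,\ln N}\right]^{1/3}. \label{pc}
\end{equation}
Thus any fixed amount of training noise destroys the linear capacity of the pseudo-inverse solution. What remains is still far above the $N/(4\ln N)$ of the Hebb rule \cite{MPRV}.

In sections \ref{sec:fluc} and \ref{sec:rate} we turn to the actual weights. For a random variable $X$ define
\begin{equation}
\Psi_X(t)=\int_0^t\ln\E e^{t'X}\,\frac{dt'}{t'},\qquad Q_X(q)=\inf_{t>0}\frac{q+\Psi_X(t)}{t}\qquad(q\ge0). \label{Q}
\end{equation}
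We need three such variables. The first, $E$, is exponential with mean $1$. The second, $\varepsilon$, equals $2(1-b)/(1-2b)$ with probability $b$ and $-2b/(1-2b)$ otherwise. The third, $\tilde\varepsilon$, is $\varepsilon$ times an independent sign that is $+1$ with probability $a$. Put $\beta=a(1-2b)/\bar a$.

\medskip\noindent\textbf{Result II.} \emph{Fix $b$. Let $\alpha\ge\ell^{-A}$, $\alpha^3\ln N\to\omega\in[0,\infty)$ and $\eta K\ln N\to\tau\in[0,\infty)$. In the stationary state, $\kappa^{-1}\min_{i,\mu}\gamma_i^\mu$ converges in probability to}
\begin{multline}
\Gamma(\omega,\tau)=\min_{S=\pm1}\ \min_{q}\Big[1+S\Delta-r\sqrt{8a(1-a)\omega q_1}\;Q_E(\tau s^2q_2)\\
-Q_\varepsilon(\tau s^2q_3)-\beta\,Q_{S\tilde\varepsilon}(\tau\bar a^2q_4)\Big], \label{Gamma}
\end{multline}
\emph{where $q_1,\dots,q_4\ge0$ are restricted by $q_2\le1$, $q_4\le1$ and $q_1+q_2+q_3+q_4\le2$.}

\medskip
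The phase boundary is therefore the curve $\Gamma=0$. For $|\Delta|<1$ it starts from (\ref{pc}) at $\tau=0$ and reaches $\omega=0$ at a finite value $\tau_c$. The mean weights do not depend on $\eta$, so this transition cannot be seen in them. Finally, section \ref{sec:ret} shows that the stored patterns can be recalled throughout the storage phase.

\medskip\noindent\textbf{Result III.} \emph{In the setting of Result II, let $\Gamma>0$ and $\eta\ge N^{-A}$. Fix $b^\star\in(0,\frac12)$ with}
\begin{equation}
|\Delta|\,|1-b^\star/b|<1-2b^\star. \label{cue}
\end{equation}
\emph{Flip each bit of a given pattern independently with probability $b^\star$. With probability tending to one, two parallel steps restore the pattern exactly. For $a=\frac12$ or $\theta=\kappa$ this covers every $b^\star\in(0,\frac12)$.}

\medskip
At the end of that section we compare our results with earlier work.

\section{The stationary state of the learning process}\label{sec:stat}

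We fix the patterns and a neuron $i$, whose index we often suppress. Vectors such as $w$, $x$ and $\xi^\mu$ have components $j\in V_i$, and $|\cdot|$ is the Euclidean norm. We assume $0<u\le1$. With the target $f=\theta+\kappa(2x_i-1)$, the rule reads $w\to w+\eta(f-x\cdot w)x$.

It is convenient to count the learning steps backwards, as is usual for iterated random maps \cite{DF}. Thus $k=1$ is the latest step, and step $k$ has pattern index $\mu_k$, input $x_k$ and target $f_k$. We call the sequence $(\mu_k)$ the schedule. For a vector $y$ define
\begin{equation}
y_0=y,\qquad g_k=\eta\,x_k\cdot y_{k-1},\qquad y_k=y_{k-1}-g_kx_k. \label{adj}
\end{equation}
If $w^{(n)}$ is the weight vector $n$ steps ago, induction gives
\begin{equation}
y\cdot w=\sum_{k\le n}g_kf_k+y_n\cdot w^{(n)}. \label{repr}
\end{equation}
Moreover $|y_k|^2=|y_{k-1}|^2-(2-\eta|x_k|^2)g_k^2/\eta$, which is the energy relation of adaptive filtering \cite{Sayed}. Since $|x_k|^2\le K$,
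\begin{equation}
|y_n|^2+\frac{2-u}{\eta}\sum_{k\le n}g_k^2\le|y|^2. \label{energy}
\end{equation}

Let $\bar x^\mu=b\one+(1-2b)\xi^\mu$ be the mean input for pattern $\mu$, and let $\bar X$ be the $p\times K$ matrix with these rows. Then $\E xx^T=\sigma^2+\bar X^T\bar X/p\ge\sigma^2$, so that
\begin{equation}
\E|y_n|^2\le(1-\eta\sigma^2)^n|y|^2. \label{decay}
\end{equation}
The series in (\ref{repr}) therefore converges in mean square. From any initial value, the weights of all neurons converge jointly in distribution to the stationary weights $y\cdot w=\sum_{k\ge1}g_kf_k$.

Write $\hat S^\mu=S_i^\mu-(2a-1)$. The mean target for pattern $\mu$ is
\begin{equation}
\bar f^\mu=f_*+\kappa(1-2b)\hat S^\mu,\qquad f_*=\theta+\kappa(2\bar a-1). \label{fbar}
\end{equation}
Define
\begin{equation}
\bar w=(p\sigma^2+\bar X^T\bar X)^{-1}\bar X^T\bar f,\qquad e_k=f_k-x_k\cdot\bar w. \label{wbar}
\end{equation}
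Then $\E e_kx_k=0$. Because $\sum_kg_kx_k=y$, we have
\begin{equation}
F(y):=y\cdot(w-\bar w)=\sum_{k\ge1}g_ke_k, \label{F}
\end{equation}
a sum of martingale differences. Hence $\bar w$ is the mean weight vector, as found in \cite{LW}. By (\ref{energy}) we also have $\E F(y)^2\le\eta|y|^2\max e_k^2$, so $w\to\bar w$ if $\eta\to0$ at fixed $N$.

\section{Potentials produced by the mean weights}\label{sec:mean}

From now on the patterns are random. We say that a statement holds \emph{with overwhelming probability} if, for every $D$, it fails with probability at most $N^{-D}$ for large $N$. Positive constants $c,C$ may depend on $D$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le\ell^CY$ with overwhelming probability. All estimates are uniform in the indices, so polynomially many of them can be used at once.

Let $Z$ be the $p\times K$ matrix with rows $z^\mu=(\xi^\mu-a\one)/\sqrt{a(1-a)}$. Its entries are independent, bounded and standardized. It is independent of $\hat S$, because $i\notin V_i$. We use the following standard facts \cite{Ver}. If a vector $z$ has entries of this kind and is independent of a vector $y$ and a matrix $M$, then
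\[
z\cdot y\prec|y|,\qquad z^TMz-\operatorname{tr}M\prec(\operatorname{tr}M^TM)^{1/2}.
\]
With overwhelming probability $\|Z\|\le C\sqrt N$, and if $\alpha\to0$ all eigenvalues of $ZZ^T/K$ are $1+o(1)$.

In this section and the next, $\alpha$ and $b$ are as in Result I. Put
\begin{equation}
\lambda=\alpha r,\qquad G=(ZZ^T/K+\lambda)^{-1},\qquad R=\lambda G.
\end{equation}
Note that $\ell^{-C}\le\lambda\le C$. We first derive the entries of $R$ and $R^2$, by the usual method for sample covariance matrices \cite{BS}.

Let $Z_{(\mu)}$ be $Z$ without row $\mu$, and $G_{(\mu)}$ the corresponding inverse. Block inversion gives
\begin{align}
G_{\mu\nu}&=-K^{-1}G_{\mu\mu}\big(G_{(\mu)}Z_{(\mu)}z^\mu\big)_\nu\qquad(\nu\ne\mu),\label{block1}\\
1/G_{\mu\mu}&=\lambda+\lambda K^{-1}z^\mu\cdot\big(Z_{(\mu)}^TZ_{(\mu)}/K+\lambda\big)^{-1}z^\mu.\label{block2}
\end{align}
If the components $t_\nu$, $\nu\ne\mu$, of a vector $t$ do not depend on row $\mu$, then (\ref{block1}) yields
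\begin{equation}
(Gt)_\mu=G_{\mu\mu}t_\mu+O_\prec(N^{-1/2}|t|). \label{Gt}
\end{equation}
Let $\hat\rho=p^{-1}\operatorname{tr}R$. The trace of $\lambda(Z^TZ/K+\lambda)^{-1}$ is $K-p+p\hat\rho$, and removing a row changes it by at most $1$. Hence (\ref{block2}) gives
\[
R_{\mu\mu}(\lambda+1-\alpha+\alpha\hat\rho)=\lambda+O_\prec(N^{-1/2}).
\]
The number $\rho$ is the positive root of $\rho(\lambda+1-\alpha+\alpha\rho)=\lambda$. Averaging over $\mu$, we get $(\hat\rho-\rho)(\alpha\hat\rho+\lambda/\rho)\prec N^{-1/2}$. Together with (\ref{Gt}) this shows
\begin{equation}
R_{\mu\nu}=\rho\,\delta_{\mu\nu}+O_\prec(N^{-1/2}). \label{R}
\end{equation}

Next, $G^2$ differs in norm by at most $h/\lambda^3$ from $[G(\lambda)-G(\lambda+h)]/h$. The function $\rho/\lambda$ is the Stieltjes transform of the Marchenko--Pastur law at $-\lambda$, so its second derivative is at most $2/\lambda^3$. Taking $h=N^{-1/4}$, we find
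\begin{equation}
(R^2)_{\mu\nu}=(\rho-\lambda\,\partial_\lambda\rho)\delta_{\mu\nu}+O_\prec(N^{-1/4})
=\Big(\rho^2+\frac{v}{4a(1-a)}\Big)\delta_{\mu\nu}+O_\prec(N^{-1/4}). \label{R2}
\end{equation}
The last step uses $\lambda=\rho/(1-\rho)-\alpha\rho$. The equation for $\rho$ also gives $\rho\ge\lambda/(1+\lambda)$, $1-\rho\ge1/(1+\alpha+\lambda)$ and $\alpha(1-\rho)<1$. In particular, $v\ge\ell^{-C}$.

We must now allow for the non-zero mean activity. Let $\Pi$ be the projection orthogonal to $\one$ in $\mathbb{R}^K$, and put $\zeta=Z\one/K$ and $\psi=(\bar a/s)\one+\zeta$. Then $\zeta_\mu\prec N^{-1/2}$, $|\psi|^2$ is of order $p$, and $\bar X=s(Z\Pi+\psi\one^T)$. Define
\[
\tilde G=\big(\bar X\bar X^T/(Ks^2)+\lambda\big)^{-1}=\big(G^{-1}-\zeta\zeta^T+\psi\psi^T\big)^{-1}.
\]
By (\ref{wbar}), $\bar w=\bar X^T\tilde G\bar f/(Ks^2)$. Consequently
\begin{equation}
\bar e:=\bar f-\bar X\bar w=\lambda\tilde G\bar f,\qquad \one\cdot\bar w=s^{-1}\psi\cdot\tilde G\bar f. \label{ebar}
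\end{equation}

The matrix $G_\Pi=(Z\Pi Z^T/K+\lambda)^{-1}$ has its eigenvalues in $[c,1/\lambda]$, and $\tilde G\psi=G_\Pi\psi/(1+\psi\cdot G_\Pi\psi)$. Therefore
\[
|\tilde G\psi|\prec N^{-1/2},\qquad 1-\psi\cdot\tilde G\psi\prec N^{-1}.
\]
By (\ref{Gt}), $(G\psi)_\mu\prec1$ and $(G\zeta)_\mu\prec N^{-1/2}$. It follows that every column of $\tilde G-G=-\tilde G(\psi\psi^T-\zeta\zeta^T)G$ has norm $\prec N^{-1/2}$. By symmetry the same holds for every row, and so $(\tilde G\zeta)_\mu\prec N^{-1/2}$. We insert (\ref{fbar}) in (\ref{ebar}), write $\one=(s/\bar a)(\psi-\zeta)$, and use the independence of $\hat S$ and $Z$. This gives
\begin{equation}
\bar e^\mu=\kappa(1-2b)(R\hat S)_\mu+O_\prec(N^{-1/2}),\qquad \one\cdot\bar w=f_*/\bar a+O_\prec(N^{-1/2}). \label{e1w}
\end{equation}
Since $(1-2b)\,\xi^\mu\cdot\bar w=\bar f^\mu-\bar e^\mu-b\,\one\cdot\bar w$, the potential in a clean pattern is
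\begin{equation}
\kappa^{-1}(\xi^\mu\cdot\bar w-\theta)=S_i^\mu+\Delta-(R\hat S)_\mu+O_\prec(N^{-1/2}). \label{pot}
\end{equation}

\section{Stability for the mean weights}\label{sec:stab}

The potentials of different neurons are dependent, since the target of one neuron is an input of others. We remove this dependence for a large group of neurons. Fix $\delta\in(0,\frac12)$ and a set $I$ of $\lfloor N^{1-\delta}\rfloor$ neurons. Let $Z_I$ consist of the columns of $Z$ in $I$, and let $G'$ and $R'=\lambda G'$ be calculated without these columns.

We have $G'-G=GZ_IZ_I^TG'/K$. Each entry of $Z_I^TG'$ is $\prec1$, because $G'$ is independent of $Z_I$. Thus each column of $R'-R$ has norm $\prec(|I|/N)^{1/2}\le N^{-\delta/2}$.

For later use we also leave out a set $J$ of at most $n_0=\lceil\ell^2\rceil$ patterns, chosen independently of the pattern bits. In this section $J$ may be empty. Put
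\begin{equation}
Y_i^\mu=\sum_{\nu\notin J\cup\{\mu\}}R'_{\mu\nu}\hat S_i^\nu .
\end{equation}
Then $(R\hat S)_\mu=\rho\hat S^\mu+Y_i^\mu+O_\prec(N^{-\delta/2})$. With $S=S_i^\mu$, equation (\ref{pot}) becomes
\begin{equation}
\bar\gamma_i^\mu/\kappa=1-\rho+S[\Delta+(2a-1)\rho]-SY_i^\mu+O_\prec(N^{-\delta/2}). \label{gbar}
\end{equation}

Given $R'$, the variable $Y_i^\mu$ is a sum of independent centred terms of size $\prec N^{-\delta/2}$. By (\ref{R}) and (\ref{R2}), the covariance of $Y_i^\mu$ and $Y_i^\nu$ is $v\delta_{\mu\nu}+O_\prec(N^{-\delta/2})$. We condition on an $R'$ for which these estimates hold. A third-order Taylor expansion then gives, for $\mu\ne\nu$ and $|t|,|t'|\le\ell^C$,
\begin{equation}
\ln\E\exp(tY_i^\mu+t'Y_i^\nu)=\tfrac12v(t^2+t'^2)+o(1). \label{cum}
\end{equation}
Fix a sign $S$ and $q>0$. The G\"artner--Ellis theorem \cite{DZ}, applied to $Y_i^\mu/\sqrt{v\ell}$ at speed $\ell$, and Chernoff's bound imply
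\begin{equation}
\P\big(SY_i^\mu\ge\sqrt{2qv\ell}\big)=N^{-q+o(1)},\qquad
\P\big(SY_i^\mu,\,SY_i^\nu\ge\sqrt{2qv\ell}\big)\le N^{-2q+o(1)}. \label{tailY}
\end{equation}
By a union bound, with probability tending to one no pair $(i,\mu)$ reaches the level $\sqrt{2qv\ell}$ if $q>2$. In one given pattern no neuron reaches it if $q>1$.

For the converse, condition on the bits of all neurons outside $I$. Take $i\in I$ and a set $M$ of patterns disjoint from $J$. Let $\mathcal A_\mu$ be the event that $S_i^\mu=S$ and $SY_i^\mu\ge\sqrt{2qv\ell}$. Since $Y_i^\mu$ does not involve $S_i^\mu$, the estimates (\ref{tailY}) hold for these events too. By the Cauchy--Schwarz inequality,
\begin{equation}
\P\Big(\bigcup_{\mu\in M}\mathcal A_\mu\Big)\ge\frac{\big(\sum_\mu\P(\mathcal A_\mu)\big)^2}{\sum_{\mu,\nu}\P(\mathcal A_\mu\cap\mathcal A_\nu)}\ge N^{-o(1)}\min\big(1,|M|N^{-q}\big). \label{second}
\end{equation}
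These unions are conditionally independent for different $i\in I$. So at least one of them occurs, with probability tending to one, if $M$ contains all patterns and $q<2-\delta$. The same is true if $M$ is a single pattern and $q<1-\delta$. This holds for both signs $S$ and every $\delta$, and the error in (\ref{gbar}) is negligible compared with $\sqrt{v\ell}$. We have proved Result I.

To obtain (\ref{pc}), let $\alpha,|\Delta|\le1-1/A$ and pass to a subsequence on which $\rho$ converges. If $\rho\to0$, then
\begin{equation}
\rho\sim\frac{\alpha r}{1-\alpha},\qquad m\sim1-|\Delta|,\qquad v\sim4a(1-a)r^2\Big(\frac{\alpha}{1-\alpha}\Big)^3, \label{small}
\end{equation}
and $m^2=4v\ell$ is equation (\ref{pc}). Otherwise $\alpha$ and $r$ are bounded below, since $\rho\le\alpha r/(1-\alpha)$. Then $v$ is bounded below as well, storage fails, and $p/p_c\to\infty$. Thus the probability that all patterns are stored tends to one if $p/(K-p)$ is below the right-hand side of (\ref{pc}) by a fixed factor, and to zero if it is above by a fixed factor.

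At a fixed load $\alpha<1$, the same formula gives the critical training noise,
\begin{equation}
b_c\sim\frac14\Big(\frac{1-\alpha}{\alpha}\Big)^{3/2}\Big(\frac{a(1-a)}{\ln N}\Big)^{1/2}.
\end{equation}
At fixed $\alpha$ and $b$, equations (\ref{gbar}) and (\ref{cum}) show that $\bar\gamma_i^\mu/\kappa$, given $S_i^\mu$, is asymptotically Gaussian with variance $v$. For $a=\frac12$ and $\theta=0$ its mean is $1-\rho$. This replaces the approximation of \cite{LW}, which tends to $(1-2b)/(1+\alpha r)$.

\section{Fluctuations of the weights}\label{sec:fluc}

We now assume the conditions of Result II, so that $b$ is fixed and $\alpha\to0$. For a random quantity, $o(1)$ will mean that it is smaller in modulus than any fixed positive number, with overwhelming probability.

Bernstein's inequality gives $|\zeta|^2\le C\alpha$, and hence $\|\tilde G\|\le2$. Also $v\ell\le C$, so $|Y_i^\mu|\le C$ by (\ref{tailY}). Equations (\ref{ebar}) and (\ref{e1w}), and the bound $|\bar w|^2\le\bar f\cdot\tilde G\bar f/(Ks^2)$, now give
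\begin{equation}
\max_\mu|\bar e^\mu|\le C,\qquad p^{-1}|\bar e|^2\le C\alpha^2,\qquad|\bar w|^2\le C\alpha \label{good}
\end{equation}
with overwhelming probability. We condition on such patterns. Let $\chi_k=x_k-\bar x^{\mu_k}$ be the input noise. Then
\begin{equation}
e_k=\bar e^{\mu_k}-\chi_k\cdot\bar w-\kappa(1-2b)S_i^{\mu_k}\varepsilon_{ik}. \label{ek}
\end{equation}
Here $\varepsilon_{ik}$ is the copy of $\varepsilon$ that is positive when neuron $i$ is flipped in step $k$. These copies are independent for all $i$ and $k$.

We begin with a tail bound of self-normalized type \cite{PLS}. Write $\E_{k-1}$ for the average given steps $1,\dots,k-1$. Suppose that, given these steps and any value of $\mu_k$, the variable $d_k$ is an affine function of $\chi_k$ with mean square at most $M_0^2$. Under this conditioning the sub-Gaussian norm of $d_k$ is at most $C$ times its root mean square. That of $e_k$ is at most $C$, by (\ref{good}).

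Apply $e^X\le1+X+\frac12X^2e^{\max(X,0)}$ to $X=td_ke_k-C_1t^2d_k^2$. For $|t|M_0\le c$, H\"older's inequality bounds the mean of the last term by $Ct^2(1+C_1^2t^2M_0^2)\E_{k-1}d_k^2$. With $C_1=2C$ and $c\le1/C_1$ we obtain
\[
\E_{k-1}\exp(td_ke_k-C_1t^2d_k^2)\le\exp(t\,\E_{k-1}d_ke_k).
\]
Multiplying over $k$ gives a supermartingale. For $\mathcal M(d)=\sum_k(d_ke_k-\E_{k-1}d_ke_k)$, Markov's inequality then yields
\begin{equation}
\P\Big(|\mathcal M(d)|>h,\ \sum_kd_k^2\le U\Big)\le2\exp\big[-c\min(h^2/U,\,h/M_0)\big]. \label{mart}
\end{equation}
Whether the condition on $d_k$ holds is decided by steps $1,\dots,k-1$. If it may fail, we stop at the first failure, and (\ref{mart}) remains valid on the event that there is none. In particular, $F(y)=\mathcal M(g)$. For a fixed $y$ with $|y|^2\le K$ we have $|g_k|\le u$ and $\sum_kg_k^2\le u$, so
\begin{equation}
\P(|F(y)|>h)\le2\exp[-c\min(h^2,h)/u]. \label{tailF}
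\end{equation}
If $\tau=0$ this gives $\gamma_i^\mu=\bar\gamma_i^\mu+o(1)$. Since $Q_X(0)=\E X$, Result II then follows from (\ref{resI}) and (\ref{small}). In the rest of this section $\tau>0$.

A pattern can be decomposed as
\begin{equation}
\xi^\mu=\big(a+O_\prec(N^{-1/2})\big)\one+\sqrt{a(1-a)}\,\Pi z^\mu, \label{split}
\end{equation}
so we need $F(y)$ for two vectors. For $y=\one$ we call every step \emph{relevant} and put $s_*=\bar a$. For $y=\Pi z^\mu$ we call the steps with $\mu_k=\mu$ relevant and put $s_*=s$. In both cases $|y|^2=K(1+o(1))$. Up to $O_\prec(N^{-1/2})$, the overlap $\bar x^{\mu_k}\cdot y/K$ is $s_*$ at relevant steps and zero at the others.

Let $k_1<k_2<\dots$ be the relevant steps, and $k_0=0$. Put $\phi_k=(1-us_*^2)^j$ for $k_j\le k<k_{j+1}$. Let $g_k^0=us_*\phi_{k-1}$ at relevant steps and $g_k^0=0$ otherwise. We will show that
\begin{equation}
\sup_k|y_k-\phi_ky|^2=o(K),\qquad\sum_k(g_k-g_k^0)^2=o(u). \label{key}
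\end{equation}

The energy relation reduces this to a weaker statement. Fix $L$ and put $j_*=\lfloor L/u\rfloor$. Suppose we know that
\begin{equation}
y\cdot y_k=K(\phi_k+o(1))\quad(k\le k_{j_*}),\qquad\sum_{j\le j_*}(g_{k_j}-g^0_{k_j})^2=o(u). \label{weak}
\end{equation}
The $g_k^0$ satisfy $\phi_k^2+(2-us_*^2)u^{-1}\sum_{l\le k}(g_l^0)^2=1$. We subtract this from (\ref{energy}) divided by $K$. For $k\le k_{j_*}$ we find, using (\ref{weak}),
\[
\frac{|y_k-\phi_ky|^2}{K}+\frac1u\sum_{l\le k,\ l\text{ not relevant}}g_l^2=o(1).
\]
Beyond $k_{j_*}$, relation (\ref{energy}) bounds $|y_k|^2/K$ and $u^{-1}\sum g_k^2$ by $e^{-2s_*^2L}+o(1)$. The same bound holds for $\phi_k^2$ and $u^{-1}\sum(g_k^0)^2$. As $L$ is arbitrary, (\ref{key}) follows.

To prove (\ref{weak}) we first follow $P_k=\one\cdot y_k/K$. We have
\[
g_k=u\bar aP_{k-1}+\pi_k,\qquad\pi_k=\eta(sz^{\mu_k}+\chi_k)\cdot y_{k-1}.
\]
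Since $\one\cdot x_k=K\bar a+O_\prec(N^{1/2})$, it follows that
\[
P_k=(1-u\bar a^2)P_{k-1}-\bar a\pi_k+O_\prec(N^{-1/2}).
\]
Now $|\pi_k|\le Cu$ always, while $\E_{k-1}\pi_k^2\le\eta^2(s^2\|Z\|^2/p+\sigma^2)|y|^2\prec N^{-1}$. The probability that $|\pi_k|>N^{-1/4}$ in at least $D$ out of $n_0$ consecutive steps is therefore at most $(\ell^CN^{-1/2})^D$. Over any $n_0$ consecutive steps among the first $N^2$ we thus have $\sum|\pi_k|=o(1)$ and $\sum\pi_k^2=o(u)$. We iterate the recursion over at most $n_0$ steps, and use $|P_k|\le C$ and $(1-u\bar a^2)^{n_0}\to0$. The result is
\begin{equation}
P_k=(1-u\bar a^2)^kP_0+o(1)\qquad(k\le N^2). \label{Pk}
\end{equation}
For $y=\one$ this proves both parts of (\ref{weak}).

For $y=\Pi z^\mu$ we have $P_0=0$, so $P_k=o(1)$. Put $\Omega_k=y\cdot y_k/K$. Because $\chi_k\cdot y_{k-1}\prec\sqrt N$, at a relevant step
\begin{equation}
g_k=u(s\Omega_{k-1}+o(1)),\qquad y\cdot x_k=K(s+o(1)). \label{rel}
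\end{equation}
It remains to bound the effect of the other steps. As $1/u$ is of order $\ell$, Chernoff's bound shows that, with overwhelming probability, $k_{j_*}\le n_1:=\lceil Cp/u\rceil$ and no pattern occurs more than $C'/u$ times in the first $n_1$ steps. By Bernstein's inequality,
\[
\sum_{\nu\ne\mu}(y\cdot z^\nu)^2\le CpK,\qquad\sum_{k\le n_1}(y\cdot\chi_k)^2\le Cn_1K.
\]
Since $y\cdot\one=0$, the non-relevant steps up to $k_{j_*}$ have $\sum(y\cdot x_k)^2\le CpK/u$. By Cauchy--Schwarz and $\sum g_k^2\le Cu$, they change $\Omega$ by at most $C\sqrt\alpha$ in total. Hence
\[
\Omega_k=1-us^2\sum_{k_j\le k}\Omega_{k_j-1}+o(1)\qquad(k\le k_{j_*}).
\]
The sequence $\phi_k$ obeys this equation without the error, and $uj_*\le L$. Gronwall's inequality gives $\Omega_k=\phi_k+o(1)$. With (\ref{rel}) this proves (\ref{weak}), and therefore (\ref{key}).

Now take $d_k=g_k-g_k^0$ in (\ref{mart}). Given the earlier steps and any value of $\mu_k$, its root mean square is at most $\eta\sqrt K|y_{k-1}-\phi_{k-1}y|+O_\prec(N^{-1/2})$. By (\ref{key}), both $M_0$ and $U$ may be taken to be arbitrarily small multiples of $u$. Since $u\ell$ is bounded, we conclude that $F(y)=\mathcal M(g^0)+o(1)$.

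The $g_k^0$ depend only on the schedule, so we can evaluate $\mathcal M(g^0)$ term by term from (\ref{ek}). The terms $\chi_k\cdot\bar w$ give a sub-Gaussian sum with variance parameter $C\alpha u$, which is $o(1)$. For $y=\one$, the terms $\bar e^{\mu_k}$ give independent centred variables bounded by $Cu$, with total variance at most $C\alpha^2u$. By Bennett's inequality their sum exceeds $h$ in modulus with probability at most $2\exp[-(ch/u)\ln(ch/\alpha^2)]$, so it is $o(1)$ too. For $y=\Pi z^\mu$, the terms $\bar e^{\mu_k}$ give
\[
\bar e^\mu\sum_kus\phi_{k-1}(\delta_{\mu_k\mu}-1/p)=\bar e^\mu(1-T^\mu)/s.
\]
Here and below, with $u_0=u\bar a^2$ and $u_1=us^2$, and with $k_j$ the presentations of pattern $\mu$,
\begin{align}
T^\mu&=\sum_{j\ge1}u_1(1-u_1)^{j-1}(k_j-k_{j-1})/p,\nonumber\\
W_i^\mu&=\sum_{j\ge1}u_1(1-u_1)^{j-1}\varepsilon_{ik_j},\qquad
B_i=\sum_{k\ge1}u_0(1-u_0)^{k-1}S_i^{\mu_k}\varepsilon_{ik}.\label{TWB}
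\end{align}
The last term of (\ref{ek}) contributes $-\kappa(1-2b)B_i/\bar a$ to $F(\one)$, and $-\kappa(1-2b)S_i^\mu W_i^\mu/s$ to $F(\Pi z^\mu)$.

Finally, $\bar e^\mu=\kappa(1-2b)Y_i^\mu+o(1)$, and Chernoff's bound for the geometric gaps gives $T^\mu\le C$ with overwhelming probability. Adding $S_i^\mu F(\xi^\mu)/\kappa$ to (\ref{gbar}) and using (\ref{split}), we arrive at
\begin{equation}
\gamma_i^\mu/\kappa=1+S\Delta-T^\mu\,SY_i^\mu-W_i^\mu-\beta\,SB_i+o(1),\qquad S=S_i^\mu, \label{main}
\end{equation}
simultaneously for all $i$ and $\mu$.

Each term has a simple meaning. The cross-talk $Y_i^\mu$ is amplified by $T^\mu$ if pattern $\mu$ has lately been shown too seldom. The term $W_i^\mu$ records the recent wrong targets of neuron $i$ in that pattern. The term $B_i$ is a drift in the effective threshold of the neuron, caused by its most recent wrong targets in any pattern.

\section{Stability at a finite learning rate}\label{sec:rate}

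Let $\tau>0$. We first modify the variables (\ref{TWB}) by amounts $o(1)$, so as to make them independent.

Give the learning steps independent exponential durations of mean $1$. The presentations of the different patterns then form independent Poisson processes of rate $1/p$. For $j\le\ell^3$ we have $k_j\prec N$, and the time of step $k_j$ differs from $k_j$ by $O_\prec(\sqrt N)$. The terms of $T^\mu$ with $j>\ell^3$ have total mean at most $e^{-c\ell^2}$. We may therefore replace the gaps $(k_j-k_{j-1})/p$ by copies of $E$ that are independent for all $j$ and $\mu$. We regard the durations as part of the schedule.

With probability tending to one, $\mu_1,\dots,\mu_{n_0}$ are distinct. Let $J$ be the set of these patterns. We cut off the sum $B_i$ at $k=n_0$. In $W_i^\mu$ we count only presentations with $k>n_0$, which changes it by $O(u)$.

Now condition on the schedule and on $R'$. The variables $Y_i^\mu$ depend on the bits of neuron $i$ outside $J$. The variable $B_i$ depends on its bits in $J$ and its flips in the first $n_0$ steps. The variables $W_i^\mu$ depend on disjoint sets of its remaining flips. These three groups are independent. If we condition on the bits of all neurons outside $I$, they are also independent for different $i\in I$.

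Each of $T^\mu$, $W_i^\mu$ and $SB_i$ now has the form $\sum_ju'(1-u')^{j-1}X_j$, where the $X_j$ are independent copies of a variable $X$ and $u'\ell\to\tau'>0$. The cut-off in $B_i$ is immaterial. The scaled cumulant generating function is a Riemann sum:
\[
u'\sum_j\ln\E\exp\big[t(1-u')^{j-1}X\big]\to\Psi_X(t).
\]
In our three cases $\Psi_X$ is smooth and strictly convex, for $t<1$ if $X=E$ and for all $t$ otherwise. On the positive part of this range, $t\Psi_X'-\Psi_X$ increases from $0$ to $\infty$. At the point where it equals $q$, we have $\Psi'_X(t)=Q_X(q)$. Thus $Q_X$ is continuous and increases strictly from $\E X$ to the essential supremum of $X$. The G\"artner--Ellis theorem gives
\begin{equation}
\P\Big(\sum_ju'(1-u')^{j-1}X_j\ge Q_X(\tau'q)\Big)=N^{-q+o(1)}\qquad(q>0).
\end{equation}
For a fixed sign $S$, the variables $SY_i^\mu$, $T^\mu$, $W_i^\mu$ and $SB_i$ therefore exceed the respective levels
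\begin{equation}
\sqrt{2q_1v\ell},\qquad Q_E(\tau s^2q_2),\qquad Q_\varepsilon(\tau s^2q_3),\qquad Q_{S\tilde\varepsilon}(\tau\bar a^2q_4) \label{levels}
\end{equation}
with probabilities $N^{-q_1+o(1)},\dots,N^{-q_4+o(1)}$. By (\ref{small}), the first level tends to $r\sqrt{8a(1-a)\omega q_1}$.

To bound all $\gamma_i^\mu$ from below, take a grid of small mesh $h$ in $[0,3]$. Assign to each of the four variables the largest positive grid value whose level it reaches, or zero if there is none. There are at most $N^2$ pairs $(i,\mu)$, but at most $N$ variables $T^\mu$ and $N$ variables $B_i$. By independence and union bounds, with probability tending to one all assigned values obey $q_1+\dots+q_4\le2$, $q_2\le1$ and $q_4\le1$. Each variable lies below the level of the next grid value, and $T^\mu\ge0$. Letting $h\to0$ in (\ref{main}), we see that $\kappa^{-1}\min\gamma_i^\mu$ is asymptotically at least $\Gamma$.

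Conversely, take positive $q_1,\dots,q_4$ with $q_2<1$, $q_4<1-\delta$ and $q_1+\dots+q_4<2-\delta$. Let $M$ be the set of $\mu\notin J$ for which $T^\mu$ reaches its level. With probability tending to one, $|M|=N^{1-q_2+o(1)}$. Add to the event $\mathcal A_\mu$ of section \ref{sec:stab}, taken with $q=q_1$, the requirement that $W_i^\mu$ reach its level. Then (\ref{second}) holds with $q_1+q_3$ in place of $q$. So a neuron $i\in I$ has a pattern with $S_i^\mu=S$ in which all four levels are reached, with conditional probability at least
\[
N^{-q_4-o(1)}\min\big(1,N^{1-q_1-q_2-q_3}\big).
\]
The product of this number and $|I|$ tends to infinity. By independence, such a neuron exists with probability tending to one. Since $\delta$ is arbitrary and the levels are continuous, Result II follows. The separate constraints on $q_2$ and $q_4$ have the same origin as those in Derrida's generalized random energy model \cite{Der}.

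The shape of the phase diagram can be read off from (\ref{Gamma}). Let $|\Delta|<1$, which is automatic for $\theta=0$. The function $\Gamma(0,\tau)$ is continuous and strictly decreasing, and starts at $1-|\Delta|$. It becomes negative, because $Q_\varepsilon(\infty)>2$. It therefore has a unique zero $\tau_c$, and the critical learning rate is
\begin{equation}
\eta_c=\frac{\tau_c}{K\ln N}.
\end{equation}
For $\tau>\tau_c$, storage fails at every load covered by Result II. For $\tau<\tau_c$, $\Gamma$ is a concave function of $\sqrt\omega$ that is positive at zero and tends to $-\infty$. It has a unique zero $\omega_c(\tau)>0$, and the capacity is
\begin{equation}
p_c\sim K\left(\frac{\omega_c(\tau)}{\ln N}\right)^{1/3},\qquad\omega_c(0)=\frac{(1-|\Delta|)^2}{16a(1-a)r^2}.
\end{equation}

\section{Retrieval and basins of attraction}\label{sec:ret}

We now assume the conditions of Result III. Let $x(0)$ be the cue for pattern $\mu$, and $x(1),x(2)$ the subsequent states. The first step leaves only few errors, but their positions are correlated with the weights. To control the second step at neuron $i$, we will repeat both the training and the first step without that neuron. By the \emph{data} of a neuron we mean its pattern bits and its flips during training and in the cue.

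Put $n=\lceil\ell^2/\eta\rceil$, which is at most a power of $N$. By (\ref{decay}), applied to a basis, $|y_n|\le e^{-c\ell^2}|y|$ for all $y$ with overwhelming probability. Since $\E|w|^2\le CN$, the last term of (\ref{repr}) is negligible.

Let $g=(g_1,\dots,g_n)$ be any function of the schedule and of the data of the neurons other than $j$. Write $x_{jk}$ for the state of neuron $j$ in step $k$, and $f_{jk}=f_*+2\kappa(x_{jk}-\bar a)$ for its target. Each pattern occurs $\prec n/N$ times, so
\[
\sum_kg_k(x_{jk}-\bar a)=s\sum_\nu z_j^\nu\sum_{k:\mu_k=\nu}g_k+\sum_kg_k\chi_{jk}\prec|g|\sqrt{n/N}.
\]
Let the vectors $x_k$ be restricted to any fixed set $V$ of at least $K-1$ neurons. From $\one\cdot x_k=\bar a|V|+O_\prec(\sqrt N)$ we get $\sum_kg_k\prec N^{-1/2}(|\sum_kg_kx_k|+\sqrt n|g|)$. Together these give
\begin{equation}
\Big|\sum_kg_kx_{jk}\Big|+\Big|\sum_kg_kf_{jk}\Big|\prec N^{-1/2}\Big(\Big|\sum_kg_kx_k\Big|+\frac{|g|}{\sqrt\eta}\Big). \label{fresh}
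\end{equation}
For the coefficients (\ref{adj}) we have $|\sum_kg_kx_k|\le2|y|$ and $|g|\le\sqrt\eta|y|$. Hence
\begin{equation}
w_j\cdot y\prec N^{-1/2}|y|\qquad\text{if $y$ does not involve the data of neuron $j$.} \label{wy}
\end{equation}
In particular, every weight is $\prec N^{-1/2}$.

Let $h_j=w_j\cdot x(0)$, and let $g$ be the coefficients (\ref{adj}) of neuron $j$ for $y=x(0)$. For $i\ne j$, let $g'$ be the coefficients calculated on $V_j\setminus\{i\}$. Then $h_j^{(i)}=\sum_{k\le n}g'_kf_{jk}$ does not involve the data of neuron $i$. We claim that
\begin{equation}
h_j-h_j^{(i)}\prec N^{-1/2}. \label{cav}
\end{equation}
We may assume $i\in V_j$. Let $\Lambda$ be the strictly lower triangular matrix with entries $x_k\cdot x_l$ for $l<k\le n$. The recursion (\ref{adj}) reads $[(1+\eta\Lambda)g]_k=\eta\,x_k\cdot y$. Comparing with the corresponding equation for $g'$, we find
\[
[(1+\eta\Lambda)(g-g')]_k=\eta\,x_{ik}\Big(x_i(0)-\sum_{l<k}g'_lx_{il}\Big).
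\]
By (\ref{fresh}), applied to neuron $i$, the right-hand side is $\prec\eta$. The Gram matrix of the $x_k$ is non-negative and its diagonal is at most $K$. So the symmetric part of $1+\eta\Lambda$ is at least $1-u/2\ge\frac12$, and $|g-g'|\prec\eta\sqrt n\prec\sqrt\eta$. On $V_j\setminus\{i\}$ the vector $\sum_k(g_k-g'_k)x_k$ equals $y'_n-y_n$, which is negligible. Applying (\ref{fresh}) to $g-g'$ proves (\ref{cav}).

Next we count the set $\mathcal E$ of wrong neurons in $x(1)$, and the set $\mathcal B$ of borderline neurons, for which $|h_j-\theta|\le\ell^CN^{-1/2}$. Here $C$ is taken from (\ref{cav}), with $D=3$. The average of $h_j$ over the cue noise is $(1-2b^\star)w_j\cdot\xi^\mu+b^\star w_j\cdot\one$. By (\ref{e1w}) and (\ref{pot}) it equals
\[
\theta+\kappa\big[(1-2b^\star)S_j^\mu+\Delta(1-b^\star/b)\big]+O\big(|Y_j^\mu|+|F(\xi^\mu)|+|F(\one)|\big)+o(1).
\]
Put $h_0=\frac\kappa2(1-2b^\star-|\Delta||1-b^\star/b|)$, which is positive by (\ref{cue}). Call neuron $j$ \emph{regular} if this average lies on the correct side of $\theta$ by at least $h_0$, and if $|w_j|^2\le\ell^{-1/4}$.

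The first requirement fails with probability at most $N^{-c}$, by (\ref{tailY}) and (\ref{tailF}). For the second, apply (\ref{tailF}) to the coordinate vectors of length $\sqrt K$ and use Jensen's inequality. This gives $\E|w_j-\bar w_j|^{2D}\le C_Du^D$ for patterns obeying (\ref{good}). As $u\le C/\ell$ and $|\bar w_j|^2\le C\ell^{-1/3}$, the probability that $j$ is not regular decreases faster than any power of $\ell$.

We work on the event that all weights are at most $\ell^CN^{-1/2}$ in modulus and all $\gamma_j^\nu\ge\kappa\Gamma/2$. Its probability tends to one. For each $j$ there are, with overwhelming probability, $cp$ disjoint pairs of patterns with opposite bits at $j$. The potentials in such a pair differ by at least $\kappa\Gamma$. Hence $|Zw_j|^2\ge cp$, and we may also assume $|w_j|^2\ge c\alpha$ for all $j$.

Given the patterns and the weights, the fluctuation of $h_j$ is a sum of independent terms of size $\prec N^{-1/2}$. Split it into two parts, each of variance at least $c\alpha$. By the Berry--Esseen theorem, either part falls in a given interval of length $2\ell^CN^{-1/2}$ with probability at most $\ell^{C'}N^{-1/2}$. This bounds the probability of $j\in\mathcal B$ for every neuron.

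For a regular neuron we gain a further factor. It can be borderline only if one part exceeds $h_0/3$ in modulus while the other falls in such an interval. By Hoeffding's inequality the first condition has probability at most $2e^{-c\ell^{1/4}}$. The same inequality gives $\P(j\in\mathcal E)\le e^{-c\ell^{1/4}}$ for a regular neuron. Summing over $j$ and using Markov's inequality we obtain, for every $D$ and with probability tending to one,
\begin{equation}
|\mathcal E|\le N\ell^{-D},\qquad|\mathcal B|\le N^{1/2}\ell^{-D}. \label{EB}
\end{equation}

Finally put $x_j^{(i)}=\Theta(h_j^{(i)}-\theta)$ for $j\in V_i$. By (\ref{cav}), this state differs from $x(1)$ only on $\mathcal B$. We may apply (\ref{wy}) to $w_i$ and $y=x^{(i)}-\xi^\mu$, and so
\[
w_i\cdot(x(1)-\xi^\mu)\prec\Big(\frac{|\mathcal E|+|\mathcal B|}{N}\Big)^{1/2}+\frac{|\mathcal B|}{N^{1/2}}.
\]
By (\ref{EB}) the left-hand side tends to zero in probability, uniformly in $i$. Since $\gamma_i^\mu\ge\kappa\Gamma/2$, we have $x(2)=\xi^\mu$. This proves Result III.

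\medskip
Let us compare these findings with earlier work. In \cite{GSW,WS}, and in the simulations of \cite{LW}, training noise was found to enlarge the basins of attraction. For the exact retrieval studied in \cite{LW}, Result I limits this conclusion. At fixed $\alpha$ and $b$, a given pattern of a very large net is not even a fixed point of the mean weights. There is no conflict with the simulations: for their values $a=\frac12$, $\alpha\approx0.31$ and $b=0.1$, equation (\ref{mv}) gives $m^2/(4v)\approx17$, whereas $\ln128\approx4.9$.

For the Hebb rule with clean patterns, McEliece \emph{et al} \cite{MPRV} found the error-free capacities $N/(2\ln N)$ and $N/(4\ln N)$, and Koml\'os and Paturi \cite{KP} proved that a linear number of errors is corrected. Our Results I and III answer the corresponding questions, with random cue errors, for the rule (\ref{rule}). Storkey \cite{Sto} gave a heuristic capacity $N/\sqrt{2\ln N}$ for another local rule, also with clean patterns. Our exponent $\frac13$ arises because the cross-talk variance (\ref{small}) is of order $\alpha^3$, where that of the Hebb rule is of order $\alpha$.

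That input noise acts on the mean weights as a ridge penalty is well known \cite{Bis}. Symmetric couplings of this form define the `dreaming' networks \cite{FAB,AAAF}. Their linear capacities, calculated in \cite{FAB} and recently by Stojnic \cite{Stj}, refer to retrieval with a non-zero fraction of errors. The work closest to Result I is that of Agliari, Fachechi and Luongo \cite{AFL}. They express the moments of the stabilities through the Marchenko--Pastur law, under the working assumption that the stabilities are independent and Gaussian. For the present model we have derived the Gaussian behaviour, down to the probabilities of order $N^{-2}$ that determine the minimum.

In the dreaming networks the couplings are fixed once the data are given. Stationary laws of stochastic gradient rules with a constant step have been studied in \cite{DDB} and, with dropout noise, in \cite{LSW}. The convergence statement of section \ref{sec:stat} is of the same kind, and we do not claim it as new. Result II needs the joint extremes of $Np$ linear functions of the weights while the dimension grows. We know of no earlier counterpart of (\ref{main}) or (\ref{Gamma}).

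\section{Conclusion}

We have determined when a net trained on noisy patterns by the rule (\ref{rule}) stores them exactly. At fixed noise the capacity is $K(\omega_c/\ln N)^{1/3}$. The constant $\omega_c$ follows from (\ref{Gamma}), and is given in closed form for slow learning. The mean weights of \cite{LW} give the correct capacity when $\eta K\ln N\to0$. At larger learning rates the fluctuations lower it, and $\omega_c$ vanishes at $\eta K\ln N=\tau_c$. Throughout the storage phase, random cues obeying (\ref{cue}) are corrected in two steps.

Our results concern loads that are at least an inverse power of $\ln N$, and Result II concerns bounded $\eta K\ln N$. We have shown condition (\ref{cue}) to be sufficient, but not that it is necessary. Approximate retrieval at a fixed load and a finite value of $\eta K$ remains to be analysed.

\end{document}
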